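\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\title[Failure of flocking on directed graphs]{Cucker-Smale model on directed graphs: failure of unconditional flocking at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ash}{\operatorname{arsinh}}
\newcommand{\cA}{\mathcal A}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sG}{\mathsf G}
\newcommand{\sO}{\mathsf O}
\newcommand{\op}{\mathrm{op}}
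\newcommand{\cl}{\mathrm{cl}}
\newcommand{\wi}{\mathrm{wi}}
\newcommand{\la}{\mathrm{la}}

\begin{document}

\begin{abstract}
We consider the Cucker-Smale system on a fixed directed graph, with the original communication rate $(1+r^2)^{-\beta}$ and the critical exponent $\beta=1/2$. On the line, every solution is known to flock if the graph has a spanning tree. We show that this fails in every dimension $d\ge2$, even for strongly connected graphs with equal weights. For each $\theta>0$ we construct a finite graph and a solution whose spatial diameter grows at least like $t^{1-\theta}$. Hence a non-integrable communication rate does not guarantee flocking on directed networks. The range $\beta<1/2$ is not decided here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an animal group or a formation of vehicles, one member often observes another without being observed in return. Models of alignment are therefore naturally posed on directed graphs, and one would like to know which results of the symmetric theory survive the loss of reciprocity.

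In the model of Cucker and Smale \cite{CS}, the positions $x_i\in\R^d$ and velocities $v_i\in\R^d$ of $N$ agents obey
\begin{equation}\label{CS}
x_i'=v_i,\qquad v_i'=K\sum_{j=1}^N w_{ij}\,\psi(|x_j-x_i|)(v_j-v_i),\qquad \psi(r)=\frac1{(1+r^2)^{\beta}},
\end{equation}
with $K>0$ and constant weights $w_{ij}\ge0$. If $w_{ij}>0$, we say that $i$ \emph{listens to} $j$. The graph has a \emph{spanning tree} if some agent can be reached from all the others along such links. It is \emph{strongly connected} if this is true of every agent. We put
\[
d_X(t):=\max_{i,j}|x_i(t)-x_j(t)|,\qquad d_V(t):=\max_{i,j}|v_i(t)-v_j(t)|.
\]

\begin{definition}[Flocking]
A solution \emph{flocks} if $\sup_{t\ge0}d_X(t)<\infty$ and $d_V(t)\to0$ as $t\to\infty$. Flocking is \emph{unconditional} if every solution flocks.
\end{definition}

On the complete graph, flocking is unconditional exactly when $\beta\le1/2$, that is, when $\int^\infty\psi=\infty$ \cite{CS,HL}. The same critical exponent was found under hierarchical leadership \cite{Shen,CD}, where $\int^\infty\psi=\infty$ suffices even with a delay \cite{PR}, and under group-hierarchical multi-leadership \cite{ZXZ}. For a general graph with a spanning tree, Dong and Qiu \cite{DQ} proved unconditional flocking in a smaller range of $\beta$, which depends on the depth of the tree. Further sufficient conditions, including versions with delays, communication failures and singular rates, are given in \cite{DHK,Cotil,CCP,JKLS}.

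The expectation that the threshold does not depend on the graph is known as the critical exponent conjecture of Cucker and Dong; see \cite{CD,HLZ}. Ha, Li and Zhang \cite{HLZ} confirmed it for $d=1$, where a non-integrable rate and a spanning tree imply unconditional flocking. Whether this statement holds for $d\ge2$ has, as far as we know, remained open. In this paper we show that it is false. The counterexample uses the rate in \eqref{CS} with $\beta=1/2$, a fixed graph and no delay.

We adapt an estimate used by Choi and Haskovec \cite{CH} for a delayed model with normalized weights. They observe that averaging with weights bounded from below shrinks the convex hull of the velocities, a principle that goes back to Markov and Dobrushin \cite{Dob}. Following Ha and Liu \cite{HL}, they then balance the change of velocity against a primitive of $\psi$. We use the convex hull estimate locally. It shows that a group of eight agents, called a \emph{site}, moves like one particle whose effective mass depends on its shape. A similar primitive, applied to individual links, gives first integrals as long as the motion is essentially along one axis.

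Since the form $\psi(|x|)\,dx_1$ is not closed in the plane, motion along the other axis changes the values of these integrals. We exploit this to make a resting site heavier and then to launch it. A launched site travels beyond all earlier ones before it stops, and its motion drives the preparation of the other sites. Finitely many sites take turns forever. The gain from a cycle of shape changes is analogous to swimming at low Reynolds number \cite{Purcell}, and the plan of a mechanism that restarts itself on a new scale is in the spirit of \cite{Tao}. No result of these two papers is used.

Section \ref{sec:main} contains the main theorem and three auxiliary lemmas. In Section \ref{sec:net} we define the graph and the initial datum. In Section \ref{sec:proof} we follow the solution for all times and complete the proof.

\section{Asymptotic behavior at the critical exponent}\label{sec:main}

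\begin{remark}[Global solutions]\label{rem:ex}
The vector field in \eqref{CS} is smooth and $\max_i|v_i|$ is nonincreasing. Solutions are therefore unique and global, and they inherit every symmetry shared by the graph and the initial datum.
\end{remark}

Our main result is as follows.

\begin{theorem}\label{thm}
Let $d\ge2$, $\beta=1/2$, $K>0$ and $0<\theta<1$. There exist $N$, a strongly connected graph with weights $w_{ij}\in\{0,1\}$, a constant $c>0$ and a solution of \eqref{CS} such that
\[
d_X(t)\ge c\,(1+t)^{1-\theta},\qquad d_V(t)\ge c\,(1+t)^{-\theta}\qquad\text{for all }t\ge0 .
\]
In particular, flocking is not unconditional.
\end{theorem}

\begin{remark}
Together with \cite{HLZ}, this shows that for $\beta=1/2$ a spanning tree guarantees unconditional flocking if and only if $d=1$. The number $N$ produced by the proof is very large.
\end{remark}

\begin{remark}
The theorem does not say whether flocking is unconditional on all graphs with a spanning tree when $\beta<1/2$, so that part of the conjecture remains open. By continuous dependence on $\beta$, however, $\sup_td_X(t)\to\infty$ as $\beta\uparrow1/2$ for our graph and our initial datum. This is impossible on the complete graph.
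\end{remark}

From now on $\beta=1/2$ and $d=2$. For a number or a vector $X$ we write $\jp X=(1+|X|^2)^{1/2}$ and $\psi(X)=1/\jp X$. We first record two approximate primitives of $\psi$.

\begin{lemma}\label{lem:prim}
Along a $C^1$ curve $X=(X_1,X_2)$ we have
\begin{align}
\Big|\psi(X)X_1'-\Big(\ash\frac{X_1}{\jp{X_2}}\Big)'\Big|&\le\frac{|X_1|}{\jp X}\,\frac{|X_2'|}{\jp{X_2}},\label{P1}\\
\big|\psi(X)X_1'-\big(\log(\jp X+X_1)\big)'\big|&\le\frac{2|X_2'|}{\jp X}\qquad\text{if }X_1\ge-\tfrac12\jp X.\label{P2}
\end{align}
The same holds with the coordinates exchanged or with $-X$ in place of $X$.
\end{lemma}

\begin{proof}
The two differences equal $X_1X_2X_2'/(\jp X\jp{X_2}^2)$ and $-X_2X_2'/(\jp X(\jp X+X_1))$.
\end{proof}

The next lemma is the convex hull estimate of \cite{CH}, adapted to a forced system in which only one column of weights is bounded from below.

\begin{lemma}\label{lem:hull}
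Let $0<\sigma<1/4$, $\alpha\ge0$ and $t_1\ge1$. Suppose that on $[t_1,t_2]$
\[
q_i'=\sum_jb_{ij}(t)(q_j-q_i)+f_i,\qquad b_{ij}\ge0,\quad\sum_jb_{ij}\le3,\quad|f_i|\le C_0t^{-\alpha}.
\]
Suppose also that each index is joined to the index $1$ by a fixed path of at most two steps $i\to j$ with $b_{ij}\ge t^{-\sigma}/2$. Then $D:=\max_{i,j}|q_i-q_j|$ satisfies
\[
D(t)\le C\,C_0\,t^{2\sigma-\alpha}+C\,D(t_1)\exp\big(-c(t-t_1)t^{-2\sigma}\big),
\]
where $c,C>0$ depend only on $\sigma$ and $\alpha$.
\end{lemma}

\begin{proof}
The propagator of the homogeneous system is a stochastic matrix. Over a unit interval contained in $[t_1,t]$, variation of constants along the given paths bounds its first column from below by $\mu=ct^{-2\sigma}$. Hence it maps the convex hull $\Omega$ of the $q_i$ into $\mu q_1+(1-\mu)\Omega$. The propagator from $\tau$ to $t$ therefore multiplies diameters by at most $Ce^{-\mu(t-\tau)}$, and Duhamel's formula gives the claim.
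\end{proof}

\begin{lemma}\label{lem:comp}
Let $\alpha>0$, $\chi>1$ and $t_1\ge1$. Let $0\le q\le1$ and $U\ge t^{-3}$ be Lipschitz functions on $[t_1,t_2]$ such that, almost everywhere,
\[
q'\le-\nu(q-U),\qquad|U'|\le\nu U/2,\qquad\nu\ge t^{-1+\alpha}.
\]
Then $q\le C(\alpha,\chi)\,U$ on $[\chi t_1,t_2]$. If $q(t_1)=0$, then $q\le2U$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
We have $(q-2U)'\le-\nu(q-2U)$, so $q\le2U+q(t_1)\exp(-(t^\alpha-t_1^\alpha)/\alpha)$.
\end{proof}

\section{The network: agents, schedule, and initial datum}\label{sec:net}

We first construct an example with $K=1$ and rational weights in $[0,1]$. It starts at a large time $T_0$.

\subsection{Parameters}
We choose small rational numbers $\delta,\eps,\gamma_0>0$ and a large number $\Lambda$, in this order, and put
\[
\lambda=1+\eps,\qquad\Lambda_n=\Lambda\lambda^n\ \ (n\in\Z),\qquad\sigma=200\delta,\qquad\omega=\delta\eps/20 .
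\]
In particular we take $\gamma_0\le\omega/4$. Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ may depend on $\delta,\eps,\gamma_0$, but not on $n,t,\Lambda$. The constants in $O(\eps)$ and in $t^{C\sigma}$ are absolute. The symbol $o(1)$ refers to $\Lambda\to\infty$, uniformly in $n$ and $t$. Let
\[
\cA_j=\Big\{k\in\Z:\ 1+\frac{j-1}{100}<\lambda^k\le1+\frac j{100}\Big\}\quad(1\le j\le7),\qquad Q=\max\cA_7 .
\]
These sets partition $\Z/Q\Z$, and $-3,-2,-1,0$ are the last four elements of $\cA_7$. We shall use the weights
\[
\gamma_\op=13000\,\delta,\qquad\gamma_\cl=12790\,\delta,\qquad\gamma_\wi=210\,\delta,\qquad\gamma_-=231\,\delta,
\]
and the rational number $\gamma_+\in(200\delta,300\delta)$ defined by
\begin{equation}\label{gplus}
(\gamma_++\gamma_-)(1-\lambda^{-1})+\gamma_0(1-\lambda^{-Q})=\gamma_+(\lambda^{-2}-\lambda^{-4}).
\end{equation}

\subsection{The agents}
The graph and the initial datum are invariant under the eight symmetries of the square $[-1,1]^2$, so we describe only one member of each orbit.

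\emph{The center} $\sO$ listens to all other agents with weight $1$. By symmetry it stays at the origin.

\emph{Sites.} For each \emph{class} $c\in\Z/Q\Z$ and each of the four half-axes there is a site, consisting of eight agents $\sA,\sS,\sM^\pm,\sP^\pm,\sH^\pm$. For the positive first half-axis, their coordinates and links are as follows.
\[
\begin{array}{c|c|l}
\text{agent}&\text{position}&\text{listens to (weight)}\\ \hline
\sA&(y,0)&\sH^\pm\,(1)\\
\sS&(y-s,0)&\sA\,(1),\ \sO\,(\gamma_0),\ \sG_\wi^{-,\pm}\,(\gamma_-),\ \sG_\la^{+,\pm}\,(\gamma_+)\\
\sM^+&(y-a,z)&\sA\,(1),\ \sM^-\,(1),\ \sO\,(\gamma_0),\ \sG_\op^{\pm,+}\,(\gamma_\op),\ \sG_\cl^{\pm,-}\,(\gamma_\cl)\\
\sP^+&(y-a+b,z+\zeta)&\sM^+\,(1),\ \sO\,(\gamma_0),\ \sG_\wi^{+,\pm}\,(\gamma_\wi)\\
\sH^+&(y+\eta,L)&\sS\,(1),\ \sM^+\,(1),\ \sP^+\,(1)
\end{array}
\]
A weight attached to a symbol containing $\pm$ is shared equally by the two agents. The agents $\sM^-,\sP^-,\sH^-$ are the mirror images of $\sM^+,\sP^+,\sH^+$ in the first axis, and the relays $\sG$ are defined below. We write $u=y'$, use $y_c,u_c$ when the class has to be shown, and set
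\[
\rho=\max_cy_c,\qquad\rho_c=\max_{c'\ne c}y_{c'}.
\]

\emph{Adders.} Let $\mathcal C=\{c_1,\dots,c_m\}$ be a set of classes. On each half-axis, let $\Sigma_1$ be the agent $\sA$ of class $c_1$. For $2\le j\le m$, let $\Sigma_j$ be a new agent that listens, with weights $1$, to $\Sigma_{j-1}$ and to the agent $\sA$ of class $c_j$. We call $\Sigma_m$ the adder of $\mathcal C$.

\emph{Relays.} There are four types, named after their tasks of opening, closing, widening and launching. Each type splits the nonzero residues modulo $Q$ into two sets $\mathcal Y$ and $\mathcal Z$:
\[
\mathcal Z_\op=\cA_2\cup\{\pm1\},\qquad\mathcal Z_\cl=\cA_6\cup\{\pm1\},\qquad\mathcal Y_\wi=\cA_4,\qquad\mathcal Y_\la=\{-3,-2\}.
\]
Note that always $\pm1\in\mathcal Z$. The relay $\sG^{+,+}$ of a given type and of class $c$ listens, with weights $1$, to two agents: the adder of $c+\mathcal Y$ on the positive first half-axis and the adder of $c+\mathcal Z$ on the positive second half-axis. We denote the positions of these adders and of the relay by
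\[
(2p_1,0),\qquad(0,2p_2),\qquad(Y,Z)=(p_1+e_1,\,p_2-e_2).
\]
The mirror images $\sG^{\pm,\pm}$ of the relay are at $(\pm Y,\pm Z)$. Each site uses the relays of its own class. Every agent has a path to $\sO$, so the graph is strongly connected.

\subsection{The schedule}
We shall define times $T_n$ in \eqref{Tn} and call $[T_{n-1},T_n]$ \emph{phase} $n$. In this phase the class $c$ has \emph{age} $n-c\bmod Q$, and the class $n\bmod Q$ makes its \emph{run}. We put
\[
R_n=y_n(T_n),\qquad\Delta_n=\log(R_n/R_{n-1}),\qquad r_n=\log(R_n/R_{n-Q}).
\]
Let $F_\sS,F_\sM,F_\sP$ be the first components of the forces that the center and the relays exert on $\sS,\sM^+,\sP^+$. Let $F_\perp$ be the second component of this force on $\sM^+$. We shall prove that in phase $n$, up to errors $O(1)$,
\begin{equation}\label{imp}
\int_{T_{n-1}}^tF_i=\Gamma_i\log\frac{\rho(t)}{R_{n-1}}-\gamma_0\log\frac{y(t)}{y(T_{n-1})}\quad(i=\sS,\sM,\sP),\qquad
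\int_{T_{n-1}}^tF_\perp=\Gamma_\perp\log\frac{\rho(t)}{R_{n-1}} .
\end{equation}
The coefficients are given by the following table, and they vanish at all other ages.
\[
\begin{array}{c|cccc}
\text{age}&\Gamma_\sS&\Gamma_\sM&\Gamma_\sP&\Gamma_\perp\\ \hline
-3,\,-2&\gamma_+&0&0&0\\
0&-\gamma_+-\gamma_-&-\gamma_\op-\gamma_\cl&-\gamma_\wi&0\\
\pm1&0&0&0&\gamma_\op-\gamma_\cl\\
\cA_2&0&0&0&\gamma_\op\\
\cA_4&-\gamma_-&0&\gamma_\wi&0\\
\cA_6&0&0&0&-\gamma_\cl
\end{array}
\]
To describe the response of a site we introduce
\[
\Phi=\ash2z+\ash\frac z{\jp a},\qquad
\Xi=\ash\frac L{\jp{s+\eta}}+\ash\frac{L-z}{\jp{a+\eta}}+\ash\frac{L-z-\zeta}{\jp{b-a-\eta}} .
\]
They are increasing bijections of $\R$ as functions of $z$ and of $L$, respectively. We divide the ages into four stages, and write $I_i,I_\perp$ for the integrals of $F_i,F_\perp$ from the start of the current stage. The following \emph{nominal rules} are what Section \ref{sec:proof} establishes, up to errors.

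\begin{itemize}
\item \emph{Closed stage} (ages $\cA_7$, then $\cA_1$), containing run $n$. Let $s_n,b_n,L_n,\Phi_n$ be the values at its start, and let $W_n=s_n/(4L_n)$. Then
\begin{gather*}
s=s_ne^{-I_\sS},\qquad a=\tfrac12b_ne^{-I_\sM},\qquad b=b_ne^{I_\sP},\qquad\Phi=\Phi_n+I_\perp,\\
L=L_n,\qquad u=W_n(1-s/s_n),\qquad\eta=L_nu .
\end{gather*}
We denote the final value of $a$ by $a_n$.
\item \emph{Opening stage} (ages $\cA_2$) and \emph{closing stage} (ages $\cA_6$). The quantities $s,a,b,\Xi$ and $\Phi-I_\perp$ are constant, and $u=\eta=0$.
\item \emph{Open stage} (ages $\cA_3,\cA_4,\cA_5$). The quantities $z$, $L$, $se^{I_\sS}$, $be^{-I_\sP}$ and $b-2a$ are constant, and $u=\eta=0$.
\end{itemize}

With $E_n^j=\sum_{k\in\cA_j}\Delta_{n+k}$, one cycle will be shown to give
\begin{equation}\label{R0}
(\gamma_++\gamma_-)\Delta_n+\gamma_0r_n=\gamma_+(\Delta_{n-2}+\Delta_{n-3})+O(1)
\end{equation}
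and
\begin{equation}\label{R1}
\begin{aligned}
\log a_n&=\log b_n+(\gamma_\op+\gamma_\cl)\Delta_n+\gamma_0r_n+O(1),\\
\log s_{n+Q}&=\log s_n+\gamma_-E_n^4+O(1),\\
\log b_{n+Q}&=\log b_n+\gamma_\wi(E_n^4-\Delta_n)-\gamma_0r_n+O(1),\\
\log L_{n+Q}&=\log L_n+\tfrac43\log(b_{n+Q}/a_n)+O(1),\\
\Phi_{n+Q}&=\Phi_n+(\gamma_\op-\gamma_\cl)(\Delta_{n-1}+\Delta_{n+1})+\gamma_\op E_n^2-\gamma_\cl E_n^6-\log(b_{n+Q}/a_n)+O(1).
\end{aligned}
\end{equation}
Without the error terms, these relations have a \emph{self-similar solution}, in which $\log R_n=\Lambda_n$ and the left-hand sides of \eqref{R1} are constant multiples of $\Lambda_n$. For \eqref{R0} this is \eqref{gplus}. Since then $\lambda^Q=1.07+O(\eps)$ and $E_n^j=(0.01+O(\eps))\Lambda_n$, this solution satisfies
\begin{equation}\label{self}
(\log s_n,\ \log a_n,\ \log b_n,\ \log L_n,\ \Phi_n)=(33,\,30,\,30,\,40,\,0)\,\delta\Lambda_n+O(\eps)\Lambda_n .
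\end{equation}
Let $\kappa=7\delta+O(\eps)$ be the constant for which $\log(L_n/s_n)=\kappa\Lambda_n$ in the self-similar solution. Then $\kappa\eps\ge120\,\omega$. We set
\begin{equation}\label{Tn}
T_n=\exp\big((1+\kappa+\omega)\Lambda_n\big).
\end{equation}

\begin{lemma}\label{lem:rec}
Let $\gamma_0$ be small enough. A finite or infinite sequence that starts from the self-similar values and obeys \eqref{R0}--\eqref{R1} differs from the self-similar solution by $O(\lambda^n)=o(\Lambda_n)$, in $\log R_n$ and in each entry of \eqref{self}.
\end{lemma}

\begin{proof}
As $r_n=\Delta_n+\dots+\Delta_{n-Q+1}$, relation \eqref{R0} is a linear recurrence for $\Delta_n$. By \eqref{gplus}, $\lambda$ is one of its characteristic roots. For $\gamma_0=0$ the characteristic polynomial is a multiple of
\[
x^{Q-4}(x-\lambda)\Big(x^2+\lambda x+\frac{\lambda^2}{1+\lambda}\Big).
\]
Thus for small $\gamma_0$ the root $\lambda$ is simple and all other roots lie in the open unit disc. Bounded errors then change $\Delta_n$ by $O(\lambda^n)$. The remaining quantities are obtained by summation.
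\end{proof}

\subsection{The initial datum}
Put $R_n=e^{\Lambda_n}$ for $n\le0$. At time $T_0$ let $y_n=R_n$ for $4-Q\le n\le0$, and $y_n=W_nT_0$ for $n=1,2,3$.

For each class, consider its last closed stage that begins no later than $T_0$, and let $n$ be the run in it. Start this stage with $y=R_{n-Q}$ and the self-similar values of $s_n,b_n,L_n,\Phi_n$. Apply the nominal rules up to $T_0$, with $\zeta=0$, with the impulses \eqref{imp} taken without errors, and with $y=R_n$ after the run. This determines the shape of the site and $u$ at time $T_0$. All eight agents receive the velocity $(u,0)$.

Finally, every agent $\Sigma_j$ with $j\ge2$ and every relay starts at rest, at the midpoint of the two agents it listens to. By Remark \ref{rem:ex}, all speeds are $o(1)$ for all times.

\section{Large-time behavior of the constructed solution}\label{sec:proof}

We use a continuity argument. Let $\bar y_n(t)=\min(e^{-\kappa\Lambda_n}t,\,e^{\Lambda_n})$. Throughout this section we assume that the following bounds hold on an interval $[T_0,T_*)$, and we consider only times in its closure.

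\begin{itemize}
\item[(B1)] On $[T_{n-4},T_n]$ we have $|u_n|\le e^{(\omega-\kappa)\Lambda_n}$ and $e^{(1-\omega)\Lambda_{n-Q}}\le y_n\le e^{\omega\Lambda_n}\bar y_n$. On $[T_{n-2},T_n]$ we also have $y_n\ge e^{-\omega\Lambda_n}\bar y_n$.
\item[(B2)] On $[T_n/2,T_{n+Q-4}]$ we have $|\log y_n-\Lambda_n|\le\omega\Lambda_n$ and $|u_n|\le y_nt^{-1-\omega}$. On $[T_n/2,T_{n+1}]$ we also have $|u_n|\le y_nt^{-1-10\omega}$.
\item[(B3)] Every site has diameter at most $t^\sigma$.
\item[(B4)] Every relay satisfies $|e|\le|p|/10$.
\end{itemize}

These bounds hold strictly at $T_0$, and we shall prove that they remain strict. Most estimates below come from integrating a differential relation over a stage. For a stage in progress at $T_0$ we integrate from $T_0$, where the nominal rules hold exactly. If an interval to which Lemma \ref{lem:comp} is applied would begin before $T_0$, we use its last assertion instead, since the velocity concerned vanishes at $T_0$.

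We say that the class $n$ is \emph{parked} on $[T_n/2,T_{n+Q-4}]$. There $y_n=(1+o(1))R_n$ by (B2). Comparing exponents in (B1) and (B2), and using $\kappa\eps\ge120\,\omega$, we find
\begin{align}
&y_c\ge t^{0.92},\qquad t^{1-8\delta}\le\rho\le t^{1-6\delta},\qquad|u_c|\le\rho\,t^{-1+4\omega},\label{C0}\\
&y_c+t|u_c|\le t^{-40\omega}\rho\qquad\text{in phase $n$, for }c\ne n-1,n,\label{C1}\\
&|u_c|\le\rho\,t^{-1-10\omega}\qquad\text{on $[T_{n-1}/2,T_n]$, for }c\ne n,\label{C2}\\
&y_c+t|u_c|\le t^{-40\omega}\rho_n\qquad\text{on $[T_{n-1}/2,T_{n+1}]$, for }c\ne n,n\pm1.\label{C3}
\end{align}
Indeed, in phase $n$ we have $y_n\ge e^{-(\kappa+2\omega)\Lambda_n}t$, while $y+t|u|\le2e^{(\omega-\kappa)\Lambda_{n+1}}t$ for the next three classes. Likewise $y_{n-1}\ge e^{(1-\omega)\Lambda_{n-1}}$, while $y\le e^{(1+\omega)\Lambda_{n-2}}$ for the other parked classes. For \eqref{C3} one compares with $y_{n+1}$ in place of $y_n$.

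The same comparisons give $\rho(T_n)=R_n$ and $\eps\Lambda_n/2\le\Delta_n\le2\eps\Lambda_n$, as well as
\begin{equation}\label{C4}
\rho_c(\tau)\le t^{4\omega}\rho_c(t)\quad\text{for $\tau\le t$ in one phase},\qquad\rho_c(T_n)\ge T_n^\omega\,\rho_c(T_{n-1}).
\end{equation}
Finally, if a parked class made its last run $k$ phases ago, then
\begin{equation}\label{C5}
y+t|u|\le t^{-0.008}\rho\qquad\text{provided that }\lambda^k\ge1.009 .
\end{equation}

\subsection{Relays and impulses}
We call the first coordinate of a relay \emph{active} if the age of its class belongs to $\mathcal Y$. Otherwise the second coordinate is active. The remaining coordinate is called \emph{idle}.

\begin{lemma}\label{lem:relay}
A relay of class $c$ has the following properties.
\begin{itemize}
\item[(i)] We have $p_1,p_2>0$ and $|p|\asymp\rho_c$. At ages $0$ and $1$ we have $p_1=o(p_2)$.
\item[(ii)] We have $|p'|+|e'|\lesssim\rho\,t^{-1+4\omega}$. The idle coordinates of $p'$ and $e'$ are $O(\rho_ct^{-1-10\omega})$, and $O(\rho_ct^{-1-40\omega})$ at ages $0$ and $1$. At age $0$ both coordinates are $O(\rho\,t^{-1-10\omega})$.
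\item[(iii)] We have $|e|=o(|p|)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be the coordinate of $\Sigma_j$, and let $x_1,x_2>0$ be those of the two agents it listens to. Its equation integrates to $x'=\ash(x_1-x)+\ash(x_2-x)$. Since $x'=o(1)$, it follows that $|x_1+x_2-2x|=o(\jp{x_1-x_2})$. So the coordinate of an adder is comparable to the largest $y_{c'}$ among its classes. With \eqref{C3} this gives (i).

Each velocity coordinate of an agent $\Sigma_j$ or of the relay relaxes, at a rate $\nu\gtrsim1/\rho_c$, towards a convex combination of those of its two inputs. The functions $U=Ct^{-\alpha}\rho$ and $U=Ct^{-\alpha}\rho_c$ with $0\le\alpha\le2$ satisfy $|U'|=o(U/\rho_c)$. By Lemma \ref{lem:comp} with $\chi=2^{1/Q}$, a bound of this form on the speeds of the classes $c+\mathcal Y$ on $[t_1,t_2]$ passes to $p_1'$ and $e_1'$ on $[2t_1,t_2]$. The same holds for $c+\mathcal Z$ and $p_2',e_2'$. Now (ii) follows from \eqref{C0}, \eqref{C2} and \eqref{C3}, because $\rho_c=\rho$ at ages other than $0$ and $1$.

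For (iii), we write the equations of the relay as
\[
-Y''=\psi(p+e)(p+e)_1'-\psi(p-e)(p-e)_1',\qquad Z''=\psi(p+e)(p+e)_2'-\psi(p-e)(p-e)_2'.
\]
Fix a phase $n$, let $j$ be the active and $k$ the idle coordinate, and put $\vartheta_n=(e_j/p_j)(T_n)$ and $\vartheta_0=0$. By (ii) and \eqref{C4}, $p_k$ and $e_k$ change by $O(T_n^{-\omega})|p(t)|$ on $[T_{n-1},t]$. The second inequality in \eqref{C4} then shows that both are $O(T_n^{-\omega})|p|$ at $T_n$. Hence $e=\vartheta_np+O(T_n^{-\omega})|p|$ at $T_n$, for every $n$.

By \eqref{P2}, (ii) and (B4), the quantity
\[
\log\frac{\jp{p+e}+p_j+e_j}{\jp{p-e}+p_j-e_j}
\]
varies by $O(T_{n-1}^{-\omega})$ during the phase. It thus equals $\log\frac{1+\vartheta_{n-1}}{1-\vartheta_{n-1}}+O(T_{n-1}^{-\omega})$, and it has this value also when $e$ is replaced by $\vartheta_{n-1}p$. Its derivative with respect to $e_j$ is $\psi(p+e)+\psi(p-e)\asymp1/|p|$, and its derivative with respect to $e_k$ is $O(1/|p|)$. Since $e_k=\vartheta_{n-1}p_k+O(T_{n-1}^{-\omega})|p|$, we obtain $e=\vartheta_{n-1}p+O(T_{n-1}^{-\omega})|p|$ throughout the phase. In particular $|\vartheta_n-\vartheta_{n-1}|\lesssim T_{n-1}^{-\omega}$, and the sum of these numbers is $o(1)$.
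\end{proof}

We now show that each site is almost rigid. We call a function \emph{negligible} if, even after multiplication by $t^{C\sigma}$, its absolute value has integral $O(t^{-1/2})$ over $[t,T_*)$. The symbol $\doteq$ means equality up to a negligible term. We abbreviate
\[
\psi_\sS=\psi(s+\eta,L),\qquad\psi_\sM=\psi(a+\eta,L-z),\qquad\psi_\sP=\psi(b-a-\eta,L-z-\zeta).
\]
The first velocity components in a site satisfy exactly
\begin{equation}\label{long}
\begin{gathered}
u_\sS'=\psi(s)s'+F_\sS,\qquad u_\sM'=\psi(a,z)a'+F_\sM,\qquad u_\sP'=-\psi(b,\zeta)b'+F_\sP,\\
u'=\psi(\eta,L)\eta',\qquad u_\sH'=-\psi_\sS(s+\eta)'-\psi_\sM(a+\eta)'+\psi_\sP(b-a-\eta)'.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:rigid}
Every velocity in a site equals $(u,0)+O(t^{-0.9})$. Moreover $\zeta'\doteq0$, so that $\zeta=o(1)$, and
\begin{equation}\label{trans}
\psi(a,z)z'+(\ash2z)'\doteq F_\perp,\qquad\psi_\sS L'+(\psi_\sM+\psi_\sP)(L-z)'\doteq0 .
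\end{equation}
\end{lemma}

\begin{proof}
A link from the site to a relay is a vector $X=(\pm Y-y,\pm Z)+O(t^\sigma)$. We claim that
\begin{equation}\label{link}
\jp X\asymp\rho .
\end{equation}
At ages other than $0$ and $1$ this holds because $y=o(\rho)$ and $|(Y,Z)|\asymp\rho$. At ages $0$ and $1$ it holds because $Z\asymp\rho_c$ and $Y=o(Z)$.

Hence all links leaving the site have length $\gtrsim t^{0.92}$, and the forces along them are $O(t^{-0.92})$. Each of the eight agents reaches $\sA$ in at most two steps. By (B3) and Lemma \ref{lem:hull}, their relative velocities are $O(t^{-0.9})$. So are their accelerations, and by (B4) so are those of the relays.

Differentiating the equations, we see that the eight accelerations solve the same linear system with a forcing of size $O(t^{-1.8})$. By Lemma \ref{lem:hull} their differences are
\[
O\big(t^{-1.79}+T_0^{-0.9}\exp(-c(t-T_0)t^{-2\sigma})\big),
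\]
which is negligible. As $\sA$ stays on the axis, all second components of the accelerations are negligible.

The second components of the forces exerted by $\sO$ are $O(t^{-1.8})$. The same is true of the total force that the mirror pair $\sG_\wi^{+,\pm}$ exerts on $\sP^+$, since the two rates differ by $O(t^\sigma\rho^{-2})$. The equation for $\sP^+$ now gives $\zeta'\doteq0$, and those for $\sM^+$ and $\sH^+$ give \eqref{trans}.
\end{proof}

For $i=\sS,\sM,\sP$ we can therefore write
\begin{equation}\label{split}
F_i=-\gamma_0\,u/y-\nu_iu+h_i+O(t^{-1.8}),\qquad0\le\nu_i\lesssim1/\rho,
\end{equation}
where $h_i$ is the weighted sum of the terms $\pm\psi(X)Y'$ over the relays of $i$. The relays of $\sM^+$ come in pairs $\pm Y$, whose rates differ by $O(y\rho^{-2})$. Hence
\begin{equation}\label{hM}
|h_\sM|\lesssim(y/\rho)\,t^{-1+4\omega}.
\end{equation}

\begin{lemma}\label{lem:imp}
The relations \eqref{imp} hold up to errors $O(1)$. The functions $h_i$ and $F_\perp$ are $O(t^{-1+4\omega})$. They are $O(t^{-1-10\omega})$ at the ages for which the corresponding coefficient $\Gamma$ vanishes. At ages $0$ and $1$ we have $|h_i|\lesssim t^{-1-40\omega}$.
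\end{lemma}

\begin{proof}
The pointwise bounds follow from Lemma \ref{lem:relay}(ii), \eqref{link}, \eqref{hM} and \eqref{C1}. The center gives the term with $\gamma_0$ in \eqref{imp}.

A link $X$ to a relay exerts the force $\psi(X)X'$ times its weight. At a nonzero age, let $j$ be the active coordinate and let $\iota=\pm1$ be the sign with which it enters $X$. At age $0$, let $j=1$ and $\iota=-1$. In both cases Lemma \ref{lem:relay} and \eqref{C2} give $\iota X_j\ge-\jp X/2$, and they show that the other coordinate of $X'$ is $O(\rho\,t^{-1-10\omega})$. That coordinate contributes $o(1)$, and \eqref{P2} with \eqref{link} yields
\[
\int_{T_{n-1}}^t\psi(X)X_j'=\iota\log\frac{\rho(t)}{R_{n-1}}+O(1).
\]
Summing over the links produces the table.
\end{proof}

We also need an equation for the mean velocity of a site. Let $\pi$ be the invariant probability vector of the internal rates in \eqref{long}, with $u_\sA=u$. The balance equations give
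\begin{equation}\label{pi}
\frac{\pi_\sS}{\pi_\sH}=\frac{\psi_\sS}{\psi(s)},\qquad
\frac{\pi_\sP}{\pi_\sH}=\frac{\psi_\sP}{\psi(b,\zeta)},\qquad
\frac{\pi_\sM}{\pi_\sH}=\frac{\psi_\sM+\psi_\sP}{\psi(a,z)},\qquad
\frac{\pi_\sA}{\pi_\sH}=\frac{\psi_\sS+\psi_\sM+\psi_\sP}{\psi(\eta,L)} .
\end{equation}
Thus $\pi_i\ge t^{-C\sigma}$ and $|\pi_i'|\le t^{C\sigma-0.9}$. Put $\bar u=\sum_i\pi_iu_i=u+O(t^{-0.9})$ and $\Pi=\pi_\sS+\pi_\sM+\pi_\sP$. The internal forces cancel in $\bar u'$, and $\sum_i\pi_i'u_i=\sum_i\pi_i'(u_i-u)=O(t^{-1.7})$. By \eqref{split},
\begin{equation}\label{mean}
|\bar u|'\le-\frac{\gamma_0\Pi}y\,|\bar u|+\sum_{i=\sS,\sM,\sP}\pi_i|h_i|+O(\Pi\,t^{-1.6}).
\end{equation}

\subsection{One cycle of a site}
We follow a site from the start of the closed stage containing run $n$. We write $[\alpha]=\exp(\alpha\delta\Lambda_n)$, and $x\approx[\alpha]$ if $[\alpha-0.1]\le x\le[\alpha+0.1]$.

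We argue by induction in time. Thus we may assume that the earlier instances of \eqref{R0}--\eqref{R1} hold, so that Lemma \ref{lem:rec} applies. We also assume that at the start of the stage
\begin{equation}\label{start}
a=(\tfrac12+o(1))\,b_n,\qquad|\eta|\le[23].
\end{equation}

\begin{lemma}[Closed stage]\label{lem:closed}
During the closed stage $L=(1+o(1))L_n$, and $s,a,b,|\eta|,|z|\le[34]$. The nominal rules for $\log s$, $\log a$, $\log b$ and $\Phi$ hold up to $o(1)$. The bounds \textup{(B1)} hold strictly, and $u=(1+o(1))W_n$ on $[T_{n-3},T_{n-1}]$.

There is a number $R^*$ with $\log R^*=\Lambda_n+O(\lambda^n)$ such that $y\asymp R^*$ and $s\asymp s_n$ from time $T_n/4$ on, and \eqref{R0} holds. At the end of the stage $|\eta|\lesssim[23]$ and $b=o(a)$.
\end{lemma}

\begin{proof}
Assume for the moment that
\begin{equation}\label{prov}
[29]\le a,b\le[31],\quad[32]\le s\le[34],\quad|\eta|\le[34],\quad|z|\le[2],\quad L_n/2\le L\le2L_n .
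\end{equation}
By \eqref{trans}, $|z'|\lesssim\jp z|F_\perp|$ and $|L'|\le|z'|$, up to negligible terms. So $z$ and $L$ have total variation $O([3])$. The first line of \eqref{long}, together with \eqref{P2} and \eqref{trans}, then gives the rules for $\log s$, $\log a$, $\log b$ and $\Phi$.

For the four links in the second line of \eqref{long}, the estimate \eqref{P1} and $L_n\approx[40]$ show that $L_n\int\psi(X)X_1'$ equals the increment of $X_1$ up to $O([34]^3L_n^{-2})=O([23])$. At the start of the stage $L_n|u|\le1$ by \eqref{C5}. Therefore
\[
\eta=L_nu+O([23]),\qquad L_nu=s_n-s-3\eta+O([31]),
\]
and so
\begin{equation}\label{vel}
u=W_n\big(1-s/s_n+o(1)\big),\qquad\log W_n=-(\kappa+o(1))\Lambda_n .
\end{equation}
All impulses in this stage are $O(\eps)\Lambda_n$. By \eqref{self}, the bounds \eqref{prov} hold strictly, and hence they hold throughout the stage.

Up to $T_{n-4}$ the site is parked and $s\asymp s_n$. On $[T_{n-4},T_{n-1}]$, Lemma \ref{lem:imp} gives
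\[
\log(s/s_n)\le\gamma_0\log(y/R_{n-Q})+O(1).
\]
By \eqref{vel}, $u>0$ whenever $y/R_{n-Q}$ is below a small constant. Thus $y\gtrsim R_{n-Q}$. We also obtain $|u|\lesssim W_ne^{\gamma_0\Lambda_n}$, and $y\lesssim W_nt$ since $u\le2W_n$.

On $[T_{n-3},T_{n-1}]$ the right-hand side contains the additional term $-\gamma_+\Delta_{n-3}\le-100\,\delta\eps\Lambda_n$. Hence $u=(1+o(1))W_n$ there, and $y\asymp W_nt$ on $[T_{n-2},T_{n-1}]$.

In phase $n$ we have $\rho\asymp\max(R_{n-1},y)$. So $\log(s/s_n)=V(y)+O(1)$, where
\[
V(y)=\gamma_0\log\frac y{R_{n-Q}}+(\gamma_++\gamma_-)\log^+\frac y{R_{n-1}}-\gamma_+(\Delta_{n-2}+\Delta_{n-3}).
\]
This function increases with $\log y$ at a rate of at least $\gamma_0$. Its zero $R^*$ satisfies $R^*>R_{n-1}>y(T_{n-1})$. By \eqref{vel}, there is a constant $C$ such that $u\ge W_n/2$ when $y\le R^*/C$, and $u<0$ when $y\ge CR^*$. It follows that
\[
y\asymp\min(W_nt,R^*),\qquad|u|\lesssim W_n .
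\]
The equation $V(R^*)=0$ is \eqref{R0} with $R^*$ in place of $R_n$, so $\log R^*=\Lambda_n+O(\lambda^n)$ by Lemma \ref{lem:rec}. This proves (B1) with strict inequalities. Moreover,
\begin{equation}\label{late}
W_nT_n/R^*=e^{(\omega+o(1))\Lambda_n}.
\end{equation}
Thus $y\asymp R^*$ and $s\asymp s_n$ on $[T_n/4,T_n]$, and \eqref{R0} follows.

After $T_n$ the site is parked and $\Gamma_\sS=0$, so both relations persist. At the end of the stage $L_n|u|\le1$ by \eqref{C5}, and $\log(a/b)\ge\gamma_\op\Delta_n-O(1)$.
\end{proof}

\begin{lemma}[Opening and closing stages]\label{lem:move}
In each of these two stages, $s,a,b,\eta$ have total variation $o(1)$, and $\Xi$ and $\Phi-I_\perp$ vary by $o(1)$.
\end{lemma}

\begin{proof}
Consider the stage together with the two phases before it. During this time the class $n$ and the classes in $n+\mathcal Y_\wi$ and $n+\mathcal Y_\la$ are parked and satisfy \eqref{C5}. This is the purpose of the gaps $\cA_1,\cA_3,\cA_5,\cA_7$. The argument for Lemma \ref{lem:relay}(ii), together with \eqref{hM}, gives $|h_i|\lesssim t^{-1.005}$ for $i=\sS,\sM,\sP$.

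Since $y\asymp R_n$ and $\Pi/y\ge t^{-0.995}$, we can apply Lemma \ref{lem:comp} to \eqref{mean}. It gives $|u|\lesssim yt^{-1.005}$, and hence $|F_i|\lesssim t^{-1.005}$, starting one phase before the stage. Now apply Lemma \ref{lem:hull} to the first velocity components. Their differences are $O(t^{2\sigma-1.005})$ during the stage, which proves the first claim. The second follows from \eqref{trans} and \eqref{P1}, with the coordinates exchanged.
\end{proof}

At the start of the opening stage we have $s+\eta\asymp s_n$ and $|a+\eta|\asymp|b-a-\eta|\asymp a_n\approx[30]$. So throughout this stage
\[
\Xi=3\log L_n-\log s_n-2\log a_n+O(1).
\]
At its end $\Phi=(130\,\delta+O(\eps))\Lambda_n$, whence $z\approx[80]$. Put $g=z-L$. In the range $a_n\le g\le z/2$, the definition of $\Xi$ gives
\[
\Xi=\log z-\log s_n-2\log(g/a_n)+O(1).
\]
Equating the two expressions yields a value of $g$ well inside this range. Since $\Xi$ is monotone in $L$, at the end of the opening stage we have
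\begin{equation}\label{gap}
\log z-2\log g=3\log L_n-4\log a_n+O(1),\qquad g\approx[40],\qquad L\asymp z\approx[80].
\end{equation}

\begin{lemma}[Open stage]\label{lem:open}
During the open stage $z$, $L$ and $g$ change by factors $1+o(1)$, and $s,|a|,b,|\eta|\le[36]$. The nominal rules for $\log s$ and $\log b$ hold up to $o(1)$. At the end of the stage $a=(\frac12+o(1))b$ and $|\eta|\lesssim[23]$.
\end{lemma}

\begin{proof}
Let $t_0$ be the start of the stage. Assume for the moment that $s,b\in[1,[36]]$, that $|a|,|\eta|\le[36]$, and that $z,L,g$ stay within a factor $2$ of their initial values. By \eqref{trans}, up to negligible terms,
\[
|z'|\lesssim z|F_\perp|,\qquad|L'|\le|z'|,\qquad|g'|=\frac{\psi_\sS|z'|}{\psi_\sS+\psi_\sM+\psi_\sP}\lesssim\frac gz\,|z'| .
\]
Since $\Gamma_\perp=0$, the logarithms of $z$, $L$ and $g$ have total variation $O(t_0^{-10\omega})$.

The rules for $\log s$ and $\log b$ follow from \eqref{long} and \eqref{P2}. The final values are $s\approx[35.31]$ and $b\approx[32.1]$. By \eqref{imp} and \eqref{C4}, the intermediate values exceed the final ones by a factor of at most $O(t_0^\omega)$, and they are bounded below by constant multiples of the initial ones.

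We now integrate the second line of \eqref{long} by means of \eqref{P1}. The velocities $u$ and $u_\sH$ are $O(t^{-0.008})$, so they are $o(1)$ even after multiplication by $L$. The equation for $u$, multiplied by $L(t_0)$, gives $\sup|\eta|\lesssim[23]+o(\sup|\eta|)$. Hence $|\eta|\lesssim[23]$.

In the equation for $u_\sH$, multiplied by $g(t_0)$, the link to $\sS$ contributes $O([36]g/L)=o(1)$. The other two links give
\[
b-2a=(b-2a)(t_0)+O([23])+O(t_0^{-10\omega})\sup(|a|+b).
\]
Here $|(b-2a)(t_0)|\lesssim a_n\approx[30]$. Thus $\sup|a|\lesssim a_n+\sup b$, and all provisional bounds hold strictly. At the end of the stage we get $b-2a=o(b)$.
\end{proof}

\begin{lemma}[Completion of the cycle]\label{lem:cycle}
The relations \eqref{R1} hold, and \eqref{start} holds with $n+Q$ in place of $n$. The bound \textup{(B3)} is strict throughout the cycle.
\end{lemma}

\begin{proof}
The first three relations in \eqref{R1} follow by adding up the impulses \eqref{imp} in Lemmas \ref{lem:closed}--\ref{lem:open}. So does the last one, because $\Phi$ decreases by $\log(b_{n+Q}/a_n)+O(1)$ during the open stage. In particular, at the end of the closing stage $|\Phi|=O(\eps)\Lambda_n$ and $|z|\le[2]$. Lemmas \ref{lem:move} and \ref{lem:open} also give \eqref{start}, since the constant in $|\eta|\lesssim[23]$ is absorbed on passing from $\Lambda_n$ to $\Lambda_{n+Q}$.

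In the closing stage $|a+\eta|\asymp|b-a-\eta|\asymp b_{n+Q}$. At its start, by \eqref{gap},
\[
\Xi=\log z-\log s_{n+Q}-2\log\frac g{b_{n+Q}}+O(1)=3\log L_n-4\log a_n-\log s_{n+Q}+2\log b_{n+Q}+O(1).
\]
At its end, in the range $L\ge[36]$, the definition of $\Xi$ gives
\[
\Xi=3\log L-\log s_{n+Q}-2\log b_{n+Q}+O(1).
\]
By Lemma \ref{lem:move} and the monotonicity of $\Xi$ in $L$, we obtain the fourth relation in \eqref{R1}, with $L_{n+Q}\approx[42.8]$.

In the closed and open stages, (B3) is strict by Lemmas \ref{lem:closed} and \ref{lem:open}. In the other two stages $|z|\le e^{|\Phi|}\le[131]$ and $e^{|\Xi|}\le[30]$. If $|L|\ge|z|+1$, the three terms of $\Xi$ have the same sign, and so $|L|\lesssim\jp{s+\eta}e^{|\Xi|}\lesssim[66]$. The diameter is therefore $O([131])$, while $t^\sigma\ge[200]$.
\end{proof}

\subsection{Parked sites and conclusion}

\begin{lemma}\label{lem:park}
The bounds \textup{(B2)} hold strictly.
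\end{lemma}

\begin{proof}
On $[T_n/4,T_{n+Q-4}]$ we have $y\asymp R^*$, which gives the bound on $\log y$. We claim that $\Pi/y\gtrsim t^{-1+\omega/2}$ on this interval. Until the end of the closed stage, \eqref{pi} and Lemma \ref{lem:closed} give $\Pi\gtrsim s/L\asymp W_n$, and the claim follows from \eqref{late}. Afterwards it follows from $\Pi\ge t^{-C\sigma}$ and \eqref{C5}.

At ages $0$ and $1$, Lemma \ref{lem:imp} gives $\sum\pi_i|h_i|\lesssim\Pi\,t^{-1-40\omega}$. At the other ages of a parked class the sum is $O(\Pi\,t^{-1-10\omega})$. This is again Lemma \ref{lem:imp}, except for $h_\sS$ and $h_\sP$ at the ages $\cA_4$. There \eqref{pi} and Lemma \ref{lem:open} show that $\pi_\sS+\pi_\sP\lesssim[-43]\,\pi_\sM\le t^{-14\omega}\Pi$, which suffices.

Applying Lemma \ref{lem:comp} to \eqref{mean}, we obtain $|u|\lesssim yt^{-1-40\omega}$ on $[T_n/2,T_{n+1}]$ and $|u|\lesssim yt^{-1-10\omega}$ on $[T_n/2,T_{n+Q-4}]$. For large $\Lambda$ these bounds improve (B2).
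\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Take $\delta<\theta/8$ and fix the remaining parameters as above. Let $T_*$ be the supremum of the times up to which (B1)--(B4) hold, and suppose that it is finite. By Lemmas \ref{lem:closed}, \ref{lem:park}, \ref{lem:cycle} and \ref{lem:relay}(iii), all these bounds are strict on $[T_0,T_*]$. This includes any bound whose interval begins at $T_*$, because the proofs use only earlier times. By continuity they hold beyond $T_*$, which is a contradiction. Hence $T_*=\infty$.

The center rests at the origin, so \eqref{C0} gives $d_X(t)\ge\rho(t)\ge t^{1-8\delta}$ for $t\ge T_0$. In phase $n$, Lemma \ref{lem:closed} gives $d_V(t)\ge u_{n+1}(t)\ge W_{n+1}/2\ge t^{-8\delta}$.

It remains to remove the weights. Let $B$ be their common denominator, and replace each agent by $B$ copies with the same initial datum. Let each copy of $i$ listen, with weight $1$, to the other copies of $i$ and to $Bw_{ij}$ copies of each $j\ne i$. The new graph is strongly connected. By uniqueness, for $K=1/B$ all copies follow the solution constructed above. For an arbitrary $K>0$, the functions $x_i(T_0+KBt)$ solve \eqref{CS} on the new graph and satisfy the required bounds. For $d>2$ we embed $\R^2$ into $\R^d$.
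\end{proof}

\end{document}
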